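\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{quest}[thm]{Question}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\x}{\mathcal{X}}
\newcommand{\xh}{\widehat{\x}}
\newcommand{\ct}{\widetilde{C}}
\newcommand{\hb}{\mathcal{H}}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\br}{\mathrm{Br}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\slz}{\mathrm{SL}_2(\ZZ)}
\newcommand{\uconf}{\mathrm{UConf}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\title[Rigidity from a single loop]{Choosing points on cubic plane curves:\\ rigidity from a single loop}
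\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 55R10; Secondary 55R80, 14H50, 20F36.}

\begin{document}

\begin{abstract}
A continuous choice of $n$ distinct points on every smooth cubic plane curve is known to be homotopic to an algebraic choice when $n\le 36$, and this fails in every larger degree that occurs. We prove a rigidity theorem valid in all degrees: a continuous choice is homotopic to a given algebraic one as soon as the two are homotopic over one small loop around a nodal cubic. If the choice is only assumed to be given by Puiseux series near the nodal cubic, then it is homotopic to an algebraic one when $n<432$, and this bound is sharp. We also determine exactly which loops recognize the algebraic choices within their virtual homotopy classes.
\end{abstract}

\maketitle

\section{Introduction}

A smooth cubic plane curve carries many distinguished finite sets, beginning with its 9 flexes and its 27 sextatic points, and these sets move continuously with the curve. Farb asked whether such algebraic constructions account for all continuous choices of points (see \cite{Farb,BC}). They do not, and so the following question remains.

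\begin{quest}\label{question}
Which continuous choices of $n$ distinct points on every smooth cubic plane curve are homotopic to algebraic ones?
\end{quest}

We fix some terminology. Write $\x$ for the space of smooth complex plane cubics and $\pi:E\to\x$ for the universal cubic, with fiber $C_F$ over $F$. A \emph{multisection} of degree $n$ is a continuous section $\sigma$ of the associated bundle with fiber $\uconf_n(C_F)$, the space of $n$-element subsets of $C_F$. The $n$ points stay distinct during a \emph{homotopy} of multisections. There is also a coarser relation, in which they may collide. The set $\widetilde\x_\sigma=\{(F,x):x\in\sigma(F)\}\subset E$ is a cover of $\x$, and $\sigma$ is \emph{virtually homotopic} to $\sigma'$ if the inclusion $\widetilde\x_\sigma\to E$ is homotopic, through maps over $\x$, to an isomorphism of covers $\widetilde\x_\sigma\to\widetilde\x_{\sigma'}$.

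For a nonempty finite set $I$ of positive integers, the \emph{torsion multisection} $\sigma_I$ chooses the points $x\in C_F$ such that the order of $3x$ lies in $I$, where any flex is used as the origin. McMullen showed that these are the only algebraic multisections \cite[Appendix]{BC}. For continuous multisections the following is known.

\begin{thm}[Chen, Banerjee--Chen, Yao, Shi]\label{old}
A multisection of degree $n>0$ exists if and only if $n\equiv 0,9,27,36,72,81$ or $99 \pmod{108}$. For $n=9,27,36$ it is unique up to homotopy. In all other degrees, every multisection is virtually homotopic to infinitely many pairwise non-homotopic multisections.
\end{thm}

Chen \cite{Chen} proved that $9\mid n$. Banerjee and Chen \cite{BC} proved uniqueness up to virtual homotopy in degree 9, excluded degree 18, and found the first multisections that are not homotopic to torsion ones. Yao \cite{Yao} proved uniqueness up to virtual homotopy in degree 27 and excluded the degrees $36k+18$. The theorem as stated is due to Shi \cite[Theorems 1.2--1.4]{Shi}. Its last assertion corrects \cite[Proposition 2.7]{BC}.

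Rigidity therefore stops at degree 36, unless one adds a hypothesis. Our main theorem restores it in every degree, under a hypothesis that is necessary and concerns only one braid. Two multisections are \emph{homotopic over a loop} $\gamma:S^1\to\x$ if their pullbacks by $\gamma$ are homotopic. The \emph{monodromy} of $\gamma$ is its action on $H_1(C_F;\ZZ)$, a conjugacy class in $\slz$. Let $D$ be a small holomorphic disk of cubics that meets the discriminant transversally at its center, a cubic with one node. The boundary of $D$ is called a \emph{meridian}. Its monodromy is \emph{parabolic}, that is, of infinite order and trace $\pm2$.

\begin{thm}\label{main}
Let $\gamma$ be a meridian, or any other loop in $\x$ with parabolic monodromy. A multisection, of any degree, is homotopic to the torsion multisection $\sigma_I$ if and only if it is homotopic to $\sigma_I$ over $\gamma$.
\end{thm}

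This answers Question \ref{question} for all $n$. Nothing is assumed about the cover $\widetilde\x_\sigma$ or the virtual homotopy class of $\sigma$. Both are forced by the braid over $\gamma$.

One would like to ask even less, namely that $\sigma$ look algebraic near the nodal cubic, with no global model specified in advance. Call $\sigma$ \emph{locally algebraic} if, over a meridian, it is homotopic to a multisection over the punctured disk $D^*$ whose points are given by convergent Puiseux series. We find the exact degree at which this condition stops being sufficient.

\begin{thm}\label{below}
Every locally algebraic multisection of degree $n<432$ is homotopic to a torsion multisection.
\end{thm}

\begin{thm}\label{exotic}
For each $j\ge1$ there is a locally algebraic multisection of degree $432j^2$ that is not homotopic, or even virtually homotopic, to a torsion multisection.
\end{thm}

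In arbitrary degree, the vanishing of one rational number, computed from the Puiseux series, decides whether a locally algebraic multisection is homotopic to a torsion one (Theorem \ref{general}).

One would also like to use an arbitrary loop of infinite order in Theorem \ref{main}. This turns out to be impossible. Call an element of $\slz$ \emph{golden} if it is conjugate to $\pm\left(\begin{smallmatrix}1&1\\1&2\end{smallmatrix}\right)^m$ for some $m\neq0$.

\begin{thm}\label{loops}
\begin{enumerate}
\item Suppose that the monodromy of $\gamma$ is hyperbolic and not golden. If two multisections are both virtually homotopic to $\sigma_I$ and are homotopic to each other over $\gamma$, then they are homotopic.
\item There are infinitely many pairwise non-homotopic multisections that are virtually homotopic to $\sigma_{\{10\}}$, and homotopic to it over every loop whose monodromy is golden or of finite order.
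\end{enumerate}
\end{thm}

Part (1) classifies the infinitely many multisections in the virtual class of $\sigma_I$ by a single braid. Theorems \ref{main} and \ref{loops} together say that a loop recognizes every torsion multisection within its virtual class if and only if its monodromy has infinite order and is not golden. We do not know whether Theorem \ref{main} itself, which has no hypothesis on the virtual class, holds for hyperbolic loops that are not golden.

\begin{rem}[\textbf{Strategy and sources}]
The proof of Theorem \ref{main} has two halves. The first expresses an invariant of the braid at the node as minus a sum of squares, and the vanishing of these squares determines the virtual class. This is a topological form of the decomposition of the height of a section of an elliptic surface into local terms \cite{CZ}. Its sign is the phenomenon behind Shioda's theorem that elliptic modular surfaces have finite Mordell--Weil group \cite{Shioda}. Smooth sections of elliptic surfaces are studied in \cite{FL}.

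By Theorem \ref{old}, the virtual class still leaves infinitely many possibilities. In the second half we lift the chosen points to the plane and look at finitely many lifts at a time. These can be unbraided canonically at all but finitely many boundary points of the upper half plane, and the hypothesis at the node shows that all these unbraidings agree.

The framework of Section \ref{sec groups}, and the use of an amalgam in Section \ref{sec golden}, follow Shi \cite{Shi}, who builds on \cite{DL,BC}. Our proofs do not use Theorem \ref{old}.
\end{rem}

Section \ref{sec groups} translates multisections into group actions. Sections \ref{sec heights} and \ref{sec braids} contain the two halves of the argument, and Section \ref{sec proofs} deduces Theorems \ref{main} and \ref{below}. Theorem \ref{exotic} is proved in Section \ref{sec exotic} and Theorem \ref{loops} in Section \ref{sec loops}.

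\section*{Notations}
\begin{enumerate}
\item $G=\slz$ acts linearly on $\RR^2$, and by M\"obius transformations on the upper half plane $\HH$. Its principal congruence subgroup of level $N$ is $G(N)$. The level $N$ is always a positive multiple of 3.
\item $U,S,R\in G$ are given by
$$U(x,y)=(x+y,y),\qquad S(x,y)=(y,-x),\qquad R(x,y)=(y,-x-y).$$
Thus $R^3=1$ and $S=RU^{-1}=-UR^{-1}$, and $R,S$ generate $G$.
\item $T=\RR^2/\ZZ^2$, \ $\Lambda=\frac13\ZZ^2\rtimes G$, and $\Gamma=\Lambda/\ZZ^2=T[3]\rtimes G$. The groups $\Lambda$ and $\Gamma$ act affinely on $\RR^2$ and $T$ respectively. Each $G(N)$ is normal in $\Gamma$.
\item $Z_I\subset\QQ^2$ is the set of $z$ such that the order of $3z$ in $T$ lies in $I$.
\item A \emph{cusp} is a point of $\QQ\cup\{\infty\}$. We put $\hb_\infty=\{\im\tau\ge\eta\}$ and $\hb_{g\infty}=g\hb_\infty$ for $g\in G$, where $\eta>1$ is increased whenever necessary. These horoballs are disjoint. The \emph{Farey triangles} are the $G$-translates of the ideal triangle $(\infty,-1,0)$.
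\item $B_2$ is the function of period 1 with $B_2(t)=t^2-|t|+\frac16$ for $|t|\le1$.
\end{enumerate}

\section{Multisections and fundamental groups}\label{sec groups}

In this section we attach to a multisection two group actions, one on a contractible space and one on a set of labels.

\subsection{Splittings}
For $\tau\in\HH$, the \emph{complex coordinate} of $z=(x,y)\in\RR^2$ is $y\tau-x$. It identifies $T$ with $\CC/(\ZZ+\ZZ\tau)$. The norm
$$|z|_\tau=|y\tau-x|/\sqrt{\im\tau}$$
satisfies $|gz|_{g\tau}=|z|_\tau$ for $g\in G$.

Let $\xh$ be the space of triples consisting of $F\in\x$, a point $\tau\in\HH$, and an isomorphism $\CC/(\ZZ+\ZZ\tau)\to C_F$ that sends $0$ to a flex. Such an isomorphism is the Weierstrass embedding followed by a unique projective transformation, so $\xh\cong\mathrm{PGL}_3(\CC)\times\HH$. Changing the flex and the basis of the lattice makes $\xh\to\x$ a regular cover with group $\Gamma$. The projection $\xh\to\HH$ is equivariant, and $E=(\xh\times T)/\Gamma$; compare \cite[Lemma 2.3]{Shi}.

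A multisection of degree $n$ is therefore a $\Gamma$-equivariant map from $\xh$ to
$$C:=\uconf_n(T).$$
The torsion multisection $\sigma_I$ is the constant map with value $Z_I/\ZZ^2$. Since $G$ is transitive on the points of $T$ of each given order, the sets $Z_I$ are exactly the nonempty $\Lambda$-invariant subsets of $\QQ^2$ that are finite modulo $\ZZ^2$.

The manifold $C$ is aspherical \cite{FN}. So its universal cover $\ct$ is contractible, and its deck group $\br$, the torus braid group, is torsion-free. The pairs consisting of an element of $\Gamma$ and a lift of its action to $\ct$ form an extension
$$1\to\br\to\mathcal G\to\Gamma\to1.$$

\begin{lem}\label{splittings}
Let a discrete group $H$ act freely and properly on a connected manifold $Y$ with finite fundamental group, and let $H\to\Gamma$ be a homomorphism. Equivariant homotopy classes of equivariant maps $Y\to C$ correspond bijectively to $\br$-conjugacy classes of lifts $\phi:H\to\mathcal G$ of this homomorphism.
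\end{lem}
\begin{proof}
Since $\br$ is torsion-free, a map $Y\to C$ lifts to $\ct$, uniquely up to $\br$. If the map is equivariant, then its lift is $\phi$-equivariant for a unique $\phi$, and $\phi$ does not change during a homotopy. Conversely, the $\phi$-equivariant maps $Y\to\ct$ are the sections of a bundle over $Y/H$ with contractible fiber. They exist and are all homotopic.
\end{proof}

For the same reason, $\phi$-equivariant maps to $\ct$ extend from invariant subcomplexes of $Y$. Taking $Y=\xh$, we see that a multisection $\sigma$ is determined up to homotopy by its \emph{splitting} $\phi:\Gamma\to\mathcal G$. In particular, $\sigma$ is homotopic to $\sigma_I$ exactly when $\phi(\Gamma)$ fixes a point of $\ct$ above $Z_I/\ZZ^2$.

Taking $Y=\RR$, we see that multisections with splittings $\phi,\phi'$ are homotopic over a loop with image $g\in\Gamma$ exactly when $\phi(g)$ and $\phi'(g)$ are $\br$-conjugate. This condition passes from $g$ to its powers and its conjugates.

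\subsection{Labels}
Fix a set $P$ on which $\ZZ^2$ acts freely with $n$ orbits, and let $C_P$ be the space of $\ZZ^2$-equivariant injections $P\to\RR^2$. It is the complement in $\RR^{2n}$ of a locally finite family of affine subspaces of codimension 2, so it is connected. It is a regular cover of $C$, whose deck group is the group of all $\ZZ^2$-equivariant permutations of $P$. Fix a covering map $\ct\to C_P$ over $C$. Each $a\in\ct$ then gives an injection $p\mapsto a(p)$, and $\br$ surjects onto this permutation group. Call the kernel $\Pi$.

A splitting $\phi$ extends the action of $\ZZ^2$ on $P$ to an action of $\Lambda$ by the rule
\begin{equation}\label{action}
(\phi(\lambda)a)(\lambda p)=\lambda(a(p))\qquad(\lambda\in\Lambda,\ a\in\ct,\ p\in P).
\end{equation}
Here $\lambda p$ does not depend on $a$, because $\ct$ is connected. Conjugating $\phi$ by a braid transports this action by the permutation of the braid. We write $p+v$ for the action of $v\in\frac13\ZZ^2$, and $-p$ for the action of $-1\in G$. The group $\frac13\ZZ^2$ acts freely, because $\ZZ^2$ does.

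\begin{lem}\label{virtual}
A multisection is virtually homotopic to $\sigma_I$ if and only if $P\cong Z_I$ as $\Lambda$-sets.
\end{lem}
\begin{proof}
Let $f:\xh\to\ct$ lift $\sigma$. The map $\xh\times\RR^2\to E$ is a regular cover with group $\Lambda$. The preimage of $\widetilde\x_\sigma$ is the disjoint union of the graphs of the maps $f(\cdot)(p)$, so its $\Lambda$-set of components is $P$. By homotopy lifting, a virtual homotopy preserves this $\Lambda$-set, and for $\sigma_I$ it is $Z_I$. Conversely, if $P=Z_I$, then the maps $(1-t)f(\cdot)(z)+tz$ descend to a virtual homotopy.
\end{proof}

\section{Multisections and heights}\label{sec heights}

In this section we prove two opposite inequalities for a multisection that is holomorphic near a nodal cubic. One is arithmetic and the other is topological.

\subsection{Tame multisections}
\begin{defn}\label{def tame}
A multisection with splitting $\phi$ is \emph{tame} if for some $N$ there is a continuous map $f_\infty:\hb_\infty\to\ct$ with $f_\infty(\tau+N)=\phi(U^N)f_\infty(\tau)$, such that the complex coordinate of each $f_\infty(\tau)(p)$ has the form
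\begin{equation}\label{puiseux}
y(p)\,\tau+h_p(e^{2\pi i\tau/N}),
\end{equation}
with $Ny(p)\in\ZZ$ and $h_p$ holomorphic at $0$. We call $y(p)$ the \emph{height} of $p$.
\end{defn}

Locally algebraic multisections are tame. Indeed, take as origin over $D$ a flex that stays away from the node. The family over $D^*$ is then $\CC^\times/q^\ZZ$, where $q=e^{2\pi i\tau}$ is a coordinate on $D$, and the meridian maps to $U\in\Gamma$. A point given by convergent Puiseux series becomes a section after a base change. By the description of the fibers of type $I_N$ \cite{Kodaira}, it is a power of $q^{1/N}$ times a holomorphic unit in $q^{1/N}$. Taking logarithms gives \eqref{puiseux}.

Let $\sigma$ be tame. From \eqref{action} and \eqref{puiseux} we get
\begin{equation}\label{height}
U^Np=p+(Ny(p),0).
\end{equation}
So the heights depend only on the $\Lambda$-set $P$, and they satisfy
$$y(Up)=y(p),\qquad y(-p)=-y(p),\qquad y(p+v)=y(p)+v_2.$$
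Define
$$\yy(p)=(y_1,y_2,y_3)=\big(y(R^{-1}p),\,y(p),\,y(Rp)\big),\qquad e(p)=y_1+y_2+y_3.$$
Then $\yy(-p)=-\yy(p)$ and $\yy(p+v)=\yy(p)+(v_1,v_2,-v_1-v_2)$. The relations $S=RU^{-1}=-UR^{-1}$ give
\begin{equation}\label{RS}
\yy(Rp)=(y_2,y_3,y_1),\qquad \yy(Sp)=(y_2,-y_1,\,*\,).
\end{equation}
As $U=S^{-1}R$, it follows that $y_1(Up)=-y_3(p)=y_1(p)+y(p)-e(p)$. Iterating and comparing with \eqref{height}, we obtain
\begin{equation}\label{telescope}
e(p)+e(Up)+\dots+e(U^{N-1}p)=0.
\end{equation}
A torsion multisection is tame, with $f_\infty$ constant. In that case $P=Z_I$ and $\yy(x,y)=(x,y,-x-y)$, so $e=0$.

\subsection{An arithmetic inequality}
Let $L=\{v\in\ZZ^3:v_1+v_2+v_3=0\}$, and order $\QQ^3$ coordinatewise. A \emph{height system} is a finite $G$-set $O$ with a map $\yy:O\to\QQ^3/L$ that satisfies \eqref{RS}, and for which $e=y_1+y_2+y_3\in\QQ$ has sum zero on each $U$-orbit. By \eqref{telescope}, $P/\ZZ^2$ is a height system. So is any $G$-invariant set of pairs in a height system, if we put $\yy(p,p')=\yy(p)-\yy(p')$.

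\begin{lem}\label{pick}
Every height system satisfies $\sum_{O}\big(e^2+3B_2(y_2)\big)\ge0$. Equality holds if and only if no value of $\yy$ has a representative in $\QQ^3$ that is $\ge0$ or $\le0$.
\end{lem}
\begin{proof}
The function $\langle t\rangle=t-\frac12(\lfloor t\rfloor+\lceil t\rceil)$ is odd and periodic, and
$$\langle t\rangle^2=B_2(t)-\tfrac16+\tfrac14(\lceil t\rceil-\lfloor t\rfloor).$$
Put $m=\sum_i\lfloor y_i\rfloor$ and $M=\sum_i\lceil y_i\rceil$. Squaring $e-\sum_i\langle y_i\rangle=\frac12(m+M)$ gives, with indices modulo 3,
$$e^2+\sum_iB_2(y_i)-2e\sum_i\langle y_i\rangle+2\sum_i\langle y_i\rangle\langle y_{i+1}\rangle=\frac{(m+M)^2-(M-m)+2}{4}.$$
Now sum over $O$. By the symmetry $R$, the three values of $i$ contribute equally. The sum of $e\langle y_2\rangle$ vanishes on each $U$-orbit, since $\langle y_2\rangle$ is constant there. The sum of $\langle y_1\rangle\langle y_2\rangle$ vanishes, since $S$ changes its sign. So the left side sums to the quantity in the lemma.

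If $m<0<M$, then $(m,M)$ is $(-1,1)$, $(-1,2)$ or $(-2,1)$, and the right side is $0$. Otherwise $(m+M)^2\ge|m+M|\ge M-m$, and the right side is at least $\frac12$. Finally, a representative $\ge0$ exists exactly when $m\ge0$, and a representative $\le0$ exists exactly when $M\le0$.
\end{proof}

\subsection{The opposite inequality}
For $z=(x,y)\in\RR^2$ put $q=e^{2\pi i\tau}$ and $u=e^{2\pi i(y\tau-x)}$. The Siegel function
$$\Theta(\tau,z)=e^{\pi i\tau(y^2-y+1/6)}\,e^{\pi ix(1-y)}\,(1-u)\prod_{m\ge1}(1-q^mu)(1-q^m/u)$$
vanishes only for $z\in\ZZ^2$. For $g\in G$ and $v\in\ZZ^2$ it satisfies \cite[Chapter 2, \S1]{KL}
\begin{equation}\label{siegel}
\Theta(g\tau,gz)^{12}=\Theta(\tau,z)^{12},\qquad \Theta(\tau,z+v)=\pm e^{-\pi i\det(v,z)}\,\Theta(\tau,z).
\end{equation}

\begin{prop}\label{antichain}
Let $\sigma$ be tame, and let $O$ be the height system of ordered pairs of distinct elements of $P/\ZZ^2$. Then:
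\begin{enumerate}
\item $\sum_O\big(e^2+3B_2(y_2)\big)=0$;
\item $\yy(p)$ and $\yy(p')$ are incomparable whenever $p\ne p'$ in $P$;
\item $\phi(U^N)$ has a fixed point in $\ct$.
\end{enumerate}
\end{prop}
\begin{proof}
\textbf{Step 1: A family over $\HH$.} Choose one cusp $g\infty$ in each $G(N)$-orbit, with $g=1$ for the orbit of $\infty$. Its stabilizer in $G(N)$ is generated by $gU^Ng^{-1}$. Define $f=\phi(g)\circ f_\infty\circ g^{-1}$ on $\hb_{g\infty}$, and extend to a $G(N)$-equivariant map $f:\HH\to\ct$.

Fix $p,p'\in P$ that are distinct modulo $\ZZ^2$. Then $w(\tau)=f(\tau)(p)-f(\tau)(p')$ never lies in $\ZZ^2$, so there is a continuous function
$$\theta(\tau)=\tfrac1\pi\arg\Theta(\tau,w(\tau))\qquad(\tau\in\HH).$$

\textbf{Step 2: Behavior at the cusps.} Put $y=y(p)-y(p')$ and $h=h_p-h_{p'}$. As $\tau\to\infty$ in a vertical strip, $w(\tau)$ tends to the point $w_\infty=(-\re h(0),y)$ of the line $\ell_\infty=\RR\times\{y\}$. We claim that in such a strip
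\begin{equation}\label{corner}
\theta(\tau)=(B_2(y)+2\iota)\re\tau+\text{const}+o(1),
\end{equation}
where $\iota\ge0$, and $\iota>0$ exactly when $y\in\ZZ$ and $h(0)\in\ZZ$. By \eqref{siegel}, translating $p$ changes $\theta$ by a function that has a limit, so we may assume $0\le y<1$. Then $u=q^ye^{2\pi ih}$, the infinite product tends to $1$, and $1-u$ is asymptotic to a nonzero multiple of $q^\iota$ with $\iota$ as described. This proves \eqref{corner}.

By \eqref{action} and \eqref{siegel}, the same holds at every cusp $c=g\infty$, with $(p,p')$ replaced by $(g^{-1}p,g^{-1}p')$. In particular, along the Farey edges ending at $c$, the function $w$ tends to a point $w_c$ of the line
$$\ell_c=g\big(\RR\times\{y(g^{-1}p)-y(g^{-1}p')\}\big).$$
This line does not depend on the choice of $g$.

\textbf{Step 3: Summing over triangles.} For an oriented Farey edge from $c$ to $c'$, let $J_{p,p'}(c,c')$ be the total change of $\theta$ along the edge, plus the integral of $\det(z,dz)$ along the broken line from $w_c$ to $\ell_c\cap\ell_{c'}$ to $w_{c'}$. Replacing $w$ by $w+v$ with $v\in\ZZ^2$ changes the two terms by $\mp\det(v,w_{c'}-w_c)$. Hence $J_{p,p'}$ depends only on the class of $(p,p')$ in $O$. The function $J=\sum_OJ_{p,p'}$ is $G(N)$-invariant and changes sign when the edge is reversed. So its sum over the boundaries of the finitely many triangles of $G(N)\backslash\HH$ is zero.

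Consider the counterclockwise boundary of the triangle $(\infty,-1,0)$, and write $\yy(p)-\yy(p')=(y_1,y_2,y_3)$, with sum $e$. The boundary reaches $\infty$ along $\re\tau=0$ and leaves it along $\re\tau=-1$, and $R$ permutes the three corners. By \eqref{corner}, the changes of $\theta$ along the three edges add up to $\sum_i(B_2(y_i)+2\iota_i)$, with one number $\iota_i\ge0$ for each corner.

In coordinates $(X,Y)$, the lines $\ell_\infty,\ell_{-1},\ell_0$ are $Y=y_2$, $-X-Y=y_3$ and $X=y_1$. The three integrals thus add up to twice the signed area of a translate of the triangle with successive vertices $(-e,0)$, $(0,-e)$, $(0,0)$. This is $e^2$.

Every Farey triangle is a $G$-translate of this one, and $G$ permutes $O$. Therefore each triangle contributes $\sum_O(e^2+3B_2(y_2))$, plus twice a sum of numbers $\iota\ge0$. The total is zero. By Lemma \ref{pick}, this proves (1) and shows that all the numbers $\iota$ vanish. The equality case of the lemma gives (2) when $p,p'$ are distinct modulo $\ZZ^2$. Otherwise $\yy(p)-\yy(p')$ is a nonzero element of $L$, and (2) is clear.

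\textbf{Step 4: The fixed point.} Since every $\iota$ vanishes, the numbers $h_p(0)$ for the labels $p$ of a given height are distinct. They form a $\ZZ$-periodic configuration in $\CC$, which depends only on the height modulo $\ZZ$. Deform each $h_p$ linearly to the constant $h_p(0)$, and then move each of these configurations into $\RR$ through $\ZZ$-periodic configurations. For large $\eta$, the points \eqref{puiseux} stay distinct throughout, because the $h_p$ stay bounded modulo $\ZZ$. This is a $U^N$-equivariant homotopy of maps $\hb_\infty\to C$ that ends at a constant map. Lifting it to $\ct$ proves (3).
\end{proof}

\section{Multisections and finite braids}\label{sec braids}

Throughout this section, $\sigma$ is virtually homotopic to $\sigma_I$. Using Lemma \ref{virtual}, we identify the $\Lambda$-set $P$ with $Z=Z_I$. Call $a\in\ct$ \emph{standard} if $a(z)=z$ for all $z\in Z$. The standard points form a single $\Pi$-orbit, which $\phi(\Gamma)$ preserves. Our aim is to find one that is fixed.

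For a finite set $Q\subset Z$, let $C_Q$ be the space of injections $Q\to\RR^2$, with universal cover $\ct_Q$ and deck group $\Pi_Q$. Lift the restriction map $C_Z\to C_Q$ to a map $\ct\to\ct_Q$, written $a\mapsto a_Q$. It is equivariant for a homomorphism $\Pi\to\Pi_Q$, written $b\mapsto b_Q$.

\begin{lem}\label{finite}
A loop in $C_Z$ that is null-homotopic in every $C_Q$ is null-homotopic.
\end{lem}
\begin{proof}
We prove this for any finite union $Z$ of cosets of $\ZZ^2$, by induction on the number of cosets. Base the loop at the inclusion, and write $Z=Z'\sqcup(z+\ZZ^2)$. The map $C_Z\to C_{Z'}$ is a fibration with fiber $\RR^2\setminus Z'$ \cite{FN}. By induction we may assume that the loop lies in the fiber. Choose an open disk $V$ that contains the path of $z$, and put $Q'=Z'\cap V$. The loop is null-homotopic in $C_{Q'\cup\{z\}}$, and $\pi_2(C_{Q'})=0$. So the path of $z$ is null-homotopic in $\RR^2\setminus Q'$, hence in $V\setminus Q'\subset\RR^2\setminus Z'$.
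\end{proof}

\begin{lem}\label{unique}
Let $g\in G$ be hyperbolic. The only map $Z\to\RR^2$ that commutes with $g$ and $\ZZ^2$ is the inclusion, and $\phi(g)$ has at most one fixed point in $\ct$.
\end{lem}
\begin{proof}
Each $z\in Z$ is rational, so it is the unique fixed point of some element of $\ZZ^2\rtimes\langle g\rangle$. This proves the first assertion. By \eqref{action}, every fixed point of $\phi(g)$ is therefore standard.

A path between two fixed points projects to a loop $\omega$ in $C_Z$ that is homotopic to $g^{-j}\circ\omega\circ g^j$ for all $j$. This loop moves points by a bounded Euclidean distance. The eigenlines of $g$ are irrational, so for finite $Q$ and large $j$ the points of $g^jQ$ are far apart. Thus $\omega$ is null-homotopic on $g^jQ$, and hence on $Q$. By Lemma \ref{finite}, the two fixed points coincide.
\end{proof}

Next we describe how to unbraid a finite set. Suppose that the straight-line path from $a|_Q$ to the inclusion stays in $C_Q$. Lift it to a path starting at $a_Q$, and call the endpoint $\st_Q(a)\in\ct_Q$. The function $\st_Q$ is locally constant and $\Pi$-equivariant on its open domain. Since linear maps preserve straight lines, for $g\in G$ we have
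\begin{equation}\label{natural}
\st_Q(a)=\st_Q(a')\iff\st_{gQ}(\phi(g)a)=\st_{gQ}(\phi(g)a').
\end{equation}
Put $\|a\|_\tau=\max_z|a(z)-z|_\tau$, so that $\|\phi(g)a\|_{g\tau}=\|a\|_\tau$. For $M>0$, the set
$$\mathcal D_{Q,M}=\{\tau\in\HH:\ |z-z'|_\tau\le2M\text{ for some }z\ne z'\text{ in }Q\}$$
is a finite union of horoballs. They are based at a finite set $\Sigma_Q$ of cusps that does not depend on $M$. If $\|a\|_\tau\le M$ and $\tau\notin\mathcal D_{Q,M}$, then $\st_Q(a)$ is defined.

\begin{prop}\label{straighten}
If $\sigma$ is virtually homotopic to $\sigma_I$ and some $\phi(U^N)$ has a fixed point in $\ct$, then $\sigma$ is homotopic to $\sigma_I$.
\end{prop}
\begin{proof}
Replace $N$ by a multiple so that $NZ\subset\ZZ^2$. If $\phi(U^N)$ fixes $a$ and $z=(x,y)\in Z$, then \eqref{action} gives $U^N(a(z))=a(z)+(Ny,0)$. So the vector $a(z)-z$ is horizontal.

As in Step 1 of the proof of Proposition \ref{antichain}, choose a $G(N)$-equivariant map $f:\HH\to\ct$ that is constant on each $\hb_c$. The function $\|f(\tau)\|_\tau$ is $G(N)$-invariant. By the previous paragraph it tends to $0$ at each cusp of $G(N)\backslash\HH$, so it is bounded by some $M>0$. For $\xi\in\partial\HH\setminus\Sigma_Q$, let $t_Q(\xi)$ be the value of $\st_Q(f(\tau))$ for $\tau$ near $\xi$. This is a locally constant function of $\xi$.

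\begin{claim}\label{no jump}
There is a standard point $a^*$ such that, for every finite $Q\subset Z$, we have $t_Q(\xi)=a^*_Q$ for all real $\xi$ with $|\xi|$ sufficiently large.
\end{claim}

Assume the claim. It applies equally to $\phi(g)^{-1}\circ f\circ g$ for each $g\in G$. By \eqref{natural}, the function $t_Q$ then takes the same value on the two sides of every cusp. So $t_Q$ is constant, with value $a^*_Q$. For $g\in G(N)$, the equivariance of $f$ and \eqref{natural} now give $(\phi(g)a^*)_{gQ}=a^*_{gQ}$ for all $Q$. Hence $\phi(g)a^*=a^*$ by Lemma \ref{finite}. By Lemma \ref{unique}, $a^*$ is the only fixed point of $\phi(G(N))$. Since $G(N)$ is normal in $\Gamma$, it is fixed by $\phi(\Gamma)$, and the proposition follows.

It remains to prove the claim. A \emph{row} is the intersection of $Z$ with a horizontal line. Choose $0<\epsilon<\eta$ so small that $|z-z'|_\tau>2M$ whenever $\im\tau\le\epsilon$ and $z\ne z'$ lie in the same row. For $\xi\in\RR$, consider the following motion of the points labeled by $Z$. First follow $f(\tau)(z)$ as $\tau$ descends from $\xi+i\eta$ to $\xi+i\epsilon$, and then move in a straight line to $z$. Write the position of the point $z$ during this motion as $z+(u_1,u_2)$. Points of the same row never collide, and the definition of $M$ gives
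\begin{equation}\label{bounds}
|u_2|\le M/\sqrt\epsilon,\qquad|\xi u_2-u_1|\le M\sqrt\eta.
\end{equation}

For $0<s\le1$, let $m^{\xi,s}$ be the motion in which the position is $z+(u_1,su_2)$ instead. Since $u_2=0$ at both ends, its endpoints do not depend on $s$ or on $\xi$. Points of the same row still never collide, because their difference has only been multiplied by $\mathrm{diag}(1,s)$. By the first bound in \eqref{bounds}, there is an $s_0>0$, independent of $\xi$, for which different rows stay in disjoint horizontal strips. Thus $m^{\xi,s_0}$ is a path in $C_Z$. Its lift starting at the point $f(\hb_\infty)$ ends at a standard point $a^*$. By continuity, $a^*$ does not depend on $\xi$.

Now fix $Q$. Let $z,z'\in Q$ lie in different rows, with $z-z'=(x,y)$. A collision of these two points in $m^{\xi,s}$ would give $|\xi y/s-x|\le2M\sqrt\eta$, by the second bound in \eqref{bounds}. For large $|\xi|$ this is impossible for every $s\in(0,1]$. So $m^{\xi,s_0}$ and $m^{\xi,1}$ are homotopic in $C_Q$ with fixed endpoints, which says that $a^*_Q=\st_Q(f(\xi+i\epsilon))$. For large $|\xi|$, the segment from $\xi+i\epsilon$ down to $\xi$ misses $\mathcal D_{Q,M}$. Hence this value is $t_Q(\xi)$.
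\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{below}}\label{sec proofs}

\subsection{A numerical criterion}
Both theorems rest on the following statement.

\begin{thm}\label{general}
Every tame multisection $\sigma$ satisfies
$$H(\sigma):=\sum_{p\ne p'\in P/\ZZ^2}B_2\big(y(p)-y(p')\big)=-\frac{2n}{3}\sum_{p\in P/\ZZ^2}e(p)^2\le0,$$
and $H(\sigma)=0$ if and only if $\sigma$ is homotopic to a torsion multisection.
\end{thm}
\begin{proof}
Since $e(-p)=-e(p)$, we have $\sum_{p\neq p'}(e(p)-e(p'))^2=2n\sum_p e(p)^2$. So the formula is Proposition \ref{antichain}(1). We have seen that $e=0$ for torsion multisections.

Conversely, suppose that $e=0$. By \eqref{RS}, the map $p\mapsto(y_1(p),y_2(p))\in\QQ^2$ commutes with $R$ and $S$, as well as with translations. By Proposition \ref{antichain}(2) it is injective. Its image is therefore some $Z_I$, and $\sigma$ is virtually homotopic to $\sigma_I$ by Lemma \ref{virtual}. Now apply Propositions \ref{antichain}(3) and \ref{straighten}.
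\end{proof}

\subsection{Proof of Theorem \ref{main}: One parabolic loop suffices}
Suppose that $\sigma$ and $\sigma_I$ are homotopic over $\gamma$, and let $\phi$ and $\phi_I$ be their splittings. Some nonzero power of the image of $\gamma$ in $\Gamma$ is conjugate to $U^N$, where $NZ_I\subset\ZZ^2$. After conjugating $\phi$, we may assume that $\phi(U^N)=\phi_I(U^N)$. The constant map to the fixed point of $\phi_I(\Gamma)$ then shows that $\sigma$ is tame, with the same heights as $\sigma_I$. Hence $H(\sigma)=H(\sigma_I)=0$. By Theorem \ref{general}, $\sigma$ is homotopic to some $\sigma_{I'}$.

The multisections $\sigma_I$ and $\sigma_{I'}$ have the same multiset of heights modulo $\ZZ$. This multiset determines $I$: the largest denominator of a number $3y(p)$ is $\max I$, and we can remove the heights contributed by $\max I$ and repeat. So $I'=I$. The converse implication is trivial. \qed

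\subsection{Proof of Theorem \ref{below}: Rigidity below degree 432}
By Theorem \ref{general}, it suffices to show that a tame multisection with $e\not\equiv0$ has degree $n\ge432$. Suppose that $n<432$.

\medskip\noindent\textbf{Step 1: Three equations.}
The set $P/\frac13\ZZ^2$, with the map $3\yy$, is a height system with $n/9<48$ elements. For the rest of this proof, $y$ and $e$ denote the tripled quantities. Choose a $G$-orbit $O$ in this set with $\kappa:=\sum_Oe^2>0$. The element $-1$ acts freely on $O$, since otherwise it would act trivially and force $e=0$. So $|O|=2d$ with $d<24$, and the heights on $O$ are congruent modulo $\ZZ$ to $\pm t_1,\dots,\pm t_d$, where $0\le t_1\le\dots\le t_d\le\frac12$.

By Proposition \ref{antichain}(2), equality holds in Lemma \ref{pick} for the set of pairs $(p,-p)$ in $O$, and for the set of all pairs of distinct elements of $O$. It also holds for $O$ itself, because a vector comparable with $0$ is comparable with its negative. For $O$, for the pairs $(p,-p)$, and for all pairs, we get respectively
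\begin{gather*}
\frac\kappa3+2\sum t_i^2-2\sum t_i+\frac d3=0,\qquad \frac{4\kappa}3+8\sum t_i^2-4\sum t_i+\frac d3=0,\\
\frac{4d\kappa}3+8d\sum t_i^2-4\sum(2i-1)t_i+\frac{d(2d-1)}3=0.
\end{gather*}
Solving these gives
\begin{equation}\label{three}
\sum t_i=\frac d4,\qquad\sum(2d-2i+1)\,t_i=\frac{d(2d+1)}{12},\qquad\sum t_i^2=\frac d{12}-\frac\kappa6<\frac d{12}.
\end{equation}

\noindent\textbf{Step 2: A lattice polygon.}
If a $U$-orbit in $O$ has length $m$ and height $y$, then $my\in\ZZ$. Indeed, $U^m$ moves a representative by a horizontal lattice vector, which is $(my,0)$ by \eqref{height}. So a reduced fraction $a/q\in(0,\frac12)$ occurs among the $t_i$ a multiple of $q$ times. The first equation of \eqref{three} now shows that $d$ is even, and that $\frac12$ occurs an odd number of times exactly when $d\equiv2\pmod4$. In that case, discard $t_d=\frac12$.

The remaining nonzero $t_i$ split into consecutive blocks, where the $j$-th block consists of $q_j$ copies of a reduced fraction $a_j/q_j$. Put $h_j=a_1+\dots+a_j$, so that the last $h_j$ is $h=\lfloor d/4\rfloor$, and put
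$$W=\sum_jq_j(2h_j-a_j)=\sum_j\frac{q_j}{a_j}\,(h_j^2-h_{j-1}^2).$$
The middle sum in \eqref{three} is twice the area under the polygonal graph over $[0,d]$ that starts at the origin and has slopes $t_1,\dots,t_d$. Hence $W=d(2d+1)/12$ if $4\mid d$, and $W=d(2d+1)/12-(d-1)/2$ otherwise. Likewise
$$\sum_ja_j^2/q_j<V,$$
where $V=d/12$ in the first case and $V=d/12-1/4$ in the second. Since $W$ is an integer, $d\not\equiv2\pmod3$. Seven cases remain.
$$\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccccccc}
d&4&6&10&12&16&18&22\\\hline
(h,W)&(1,3)&(1,4)&(2,13)&(3,25)&(4,44)&(4,47)&(5,72)\\
V&\frac13&\frac14&\frac7{12}&1&\frac43&\frac54&\frac{19}{12}
\end{array}$$

\noindent\textbf{Step 3: Excluding the seven cases.}
The last block $(a,q)$ has the smallest ratio $q/a$, so $2\le q/a\le W/h^2$. Removing the blocks one at a time gives $\sum a_j^2/q_j\ge\mu_h(W)$, where $\mu_0(0)=0$, $\mu_0(W)=\infty$ for $W\ne0$, and
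$$\mu_h(W)=\min\Big\{\frac{a^2}q+\mu_{h-a}\big(W-(2h-a)q\big)\Big\}.$$
The minimum is over coprime $a,q$ with $1\le a\le h$ and $2\le q/a\le W/h^2$. We have $\mu_1(W)=1/W$. The tables below contain all the other values called for by the recursion.
$$\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccccccccccc}
W&13&14&15&16&17&18&20&22&23&24&25&30\\\hline
\mu_2&\frac7{12}&\frac8{15}&\frac12&\frac{10}{21}&\frac9{20}&\frac5{12}&\frac38&\frac{12}{35}&\frac{13}{40}&\frac{14}{45}&\frac3{10}&\frac14
\end{array}$$
$$\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccccc}
W&25&30&32&33&40\\\hline
\mu_3&1&\frac56&\frac{47}{60}&\frac34&\frac58
\end{array}\qquad
\begin{array}{c|ccc}
W&44&47&54\\\hline
\mu_4&\frac43&\frac54&\frac{13}{12}
\end{array}$$
Finally,
$$\mu_5(72)=\min\{\tfrac12+\tfrac{13}{12},\ \tfrac45+\tfrac{47}{60},\ \tfrac97+\tfrac{13}{40},\ \tfrac98+\tfrac{10}{21},\ \tfrac{16}9+\tfrac1{18},\ \tfrac{16}{11}+\tfrac16\}=\tfrac{19}{12}.$$
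In each of the seven cases $\mu_h(W)=V$. This contradicts the strict inequality of Step 2. \qed

\section{Proof of Theorem \ref{exotic}}\label{sec exotic}

We reverse Proposition \ref{antichain}(2), and build a multisection from a set of pairwise incomparable vectors. The numbers below were suggested by the extremal elliptic K3 surface with fibers $I_1,I_1,I_3,I_4,I_7,I_8$ (see \cite{SZ}), but the proof does not use that surface.

\subsection{A set of incomparable vectors}
Put $a=\frac18$, $b=\frac14$, $c=\frac13$, $d=\frac37$. Let $\mathcal A\subset\QQ^3$ be obtained from the eight vectors
\begin{gather*}
(0,a,-a),\quad(0,d,-d),\quad(a,a,-b),\quad(d,d,a-1),\\
(a,b,-c),\quad(b,a,-d),\quad(a,c,-d),\quad(c,b,d-1)
\end{gather*}
by cyclic shifts, negation and translation by $L$. Their coordinate sums $e$ are $\frac1{168}$ times $0,0,0,-3,7,-9,5,2$.

Project to the first two coordinates and reduce modulo $\ZZ^2$. The 48 signed cyclic shifts of these vectors give 48 distinct points, namely the $S$-orbits of
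\begin{gather*}
(0,a),\ (0,d),\ (a,a),\ (d,d),\ (a,b),\ (b,a),\\
(a,d),\ (d,a),\ (a,c),\ (c,b),\ (b,d),\ (d,c).
\end{gather*}
So $|\mathcal A/L|=48$, and the projection $\mathcal A\to\RR^2$ is injective with $S$-invariant image. On $\mathcal A/L$, the second coordinate takes each of the values $0,\pm a,\pm b,\pm c,\pm d$ modulo $\ZZ$ exactly $4,8,4,3,7$ times respectively.

No two distinct vectors of $\mathcal A$ are comparable. Indeed, distinct values of a coordinate differ by at least $\frac{14}{168}$, while coordinate sums differ by at most $\frac{18}{168}$. So two comparable vectors differ in at most one coordinate. After a cyclic shift they have the same projection, and are therefore equal.

\subsection{The multisection}
Let $\Delta$ be the simplex of vectors $\lambda\ge0$ in $\RR^3$ with coordinate sum 1. For $\lambda\in\Delta$, the map
$$v\longmapsto v-e(v)\lambda$$
is injective on $\mathcal A$, because two vectors with the same image are comparable. Its image $\mathcal A_\lambda$ lies in the plane $e=0$, which we identify with $\RR^2$ by the first two coordinates. The cyclic shift acts on this plane as $R$, and we also write $R$ for the shift of $\Delta$. The set $\mathcal A_\lambda$ depends continuously on $\lambda$, is invariant under $\ZZ^2$ and $-1$, and satisfies $R\mathcal A_\lambda=\mathcal A_{R\lambda}$. It is $S$-invariant for $\lambda=(0,0,1)$, and $R$-invariant at the barycenter of $\Delta$.

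The geodesic segment from $i$ to $\rho=e^{2\pi i/3}$ is a fundamental domain for the action of $G$ on a tree, onto which $\HH$ retracts equivariantly. The stabilizers of $i$, of $\rho$ and of the segment are $\langle S\rangle$, $\langle R,-1\rangle$ and $\langle-1\rangle$. Send this segment to the path $\mathcal A_\lambda$, with $\lambda$ running from $(0,0,1)$ to the barycenter. Extend equivariantly, and scale all configurations by $\frac1{3j}$. We obtain a $\Gamma$-equivariant map
$$\xh\to\HH\to\uconf_n(T),\qquad n=48\cdot(3j)^2=432j^2,$$
that is, a multisection $\sigma$.

\subsection{Its behavior at the node}
We work with the configurations before scaling. The meridian corresponds to the path in the tree from $U^{-1}i=R^{-1}i$ through $\rho$ to $i$. Along it, $\lambda$ goes from $(1,0,0)$ through the barycenter to $(0,0,1)$. Deform this path, inside $\Delta$, to the side $\lambda_2=0$. Then every point moves horizontally, by a distance $|e|\le\frac9{168}$. Extend this motion $U$-equivariantly to all times $t\in\RR$.

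On a horizontal line of height $y$, the points have first coordinates $x_k(t)$, $k\in\ZZ$, increasing in $k$. For some integers $m$ and $r$ they satisfy
$$x_{k+m}(t)=x_k(t)+1,\qquad x_{k+r}(t+1)=x_k(t)+y.$$
By the multiplicities listed above, $m\le8$ and $my\in\ZZ$. Summing the second relation over $m$ consecutive values of $k$ gives $|my-r|\le8\cdot\frac9{168}<1$, so $r=my$. The homotopy $(1-s)x_k(t)+sk/m$ therefore preserves both relations, and it preserves the order of the points. It ends at a constant configuration of rational points. Over $D^*$, this is a multisection consisting of torsion points, and these are given by convergent Puiseux series. So $\sigma$ is locally algebraic.

The numbers $3j\,y(p)$ modulo $\ZZ$ include $\frac18$ but not $\frac38$. For a torsion multisection they form a union of subgroups of $\QQ/\ZZ$. Heights depend only on the $\Lambda$-set $P$, so by Lemma \ref{virtual}, $\sigma$ is not virtually homotopic to a torsion multisection. \qed

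\section{Proof of Theorem \ref{loops}}\label{sec loops}

\subsection{A lemma about geodesics}
\begin{lem}\label{ears}
Let $A\subset\HH$ be the axis of a hyperbolic element of $G$ that is not golden. Let $K\subset\partial\HH$ be a closed set of cusps with finitely many accumulation points, and let $\beta$ be a locally constant function on $\partial\HH\setminus K$. If $\beta$ takes equal values at the two ends of each $G$-translate of $A$, then $\beta$ is constant.
\end{lem}
\begin{proof}
Delete from $K$ all points across which $\beta$ extends as a locally constant function. We must show that $K$ is now empty.

A \emph{Farey arc} is an open arc of $\partial\HH$ bounded by the ends of a Farey edge. The third vertex $c$ of the adjacent triangle splits it into two smaller Farey arcs. The geodesic $A$ crosses two sides of some triangle, and $G$ is transitive on the corners of triangles. So some translate of $A$ has one end in each of the two smaller arcs. It follows that the arc cannot meet $K$ in the single point $c$.

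Consequently, a Farey arc that contains only finitely many points of $K$ contains none. For otherwise we could always pass to one of its two halves that meets $K$. This cannot go on forever, since every cusp in the arc is a splitting point at some finite stage.

The edges crossed by $A$ do not turn alternately left and right, because the alternating cutting sequence belongs only to the axes of golden elements \cite{Series}. So three consecutive edges crossed by $A$ share a vertex. At the other end of the middle edge, $A$ crosses exactly one edge. Moving that end to $\infty$, we find for each integer $m$ a translate of $A$ with ends in $(m-1,m)$ and $(m,m+1)$.

Suppose that $K$ has an accumulation point, and move it to $\infty$ by an element of $G$. For large $|m|$, the arcs $(m-1,m)$ and $(m,m+1)$ contain finitely many points of $K$, and hence none. The translate just found then shows that $m\notin K$. So $K$ does not accumulate at $\infty$ after all. Thus $K$ is finite. Every cusp lies in a Farey arc, so $K$ is empty.
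\end{proof}

\subsection{Proof of part (1): The braid is a complete invariant}
Let $\phi,\phi'$ be the two splittings. By Lemma \ref{virtual}, after conjugating $\phi'$ we may identify $P$ with $Z=Z_I$ equivariantly for both. Let $g\in G(3)$ be a nontrivial power of the image of $\gamma$ in $\Gamma$, and let $A$ be its axis. Some braid conjugates $\phi'(g)$ to $\phi(g)$. Its permutation of $Z$ commutes with $g$ and $\ZZ^2$, so the braid lies in $\Pi$ by Lemma \ref{unique}. We may thus assume in addition that $\phi(g)=\phi'(g)$. For $k\in\Gamma$, put
$$b^k=\phi(k)\phi'(k)^{-1}\in\Pi.$$
We will show that every $b^k$ is trivial.

Choose $G(3)$-equivariant maps $f,f':\HH\to\ct$ for $\phi$ and $\phi'$. Let $\HH_0$ be the complement of the interiors of the horoballs $\hb_c$, with $\eta$ so large that $A\subset\HH_0$. Since $G(3)\backslash\HH_0$ is compact, some $M>0$ bounds $\|f(\tau)\|_\tau$ and $\|f'(\tau)\|_\tau$ on $\HH_0$. Fix a finite set $Q\subset Z$. Define a locally constant function $\beta:\HH_0\setminus\mathcal D_{Q,M}\to\Pi_Q$ by
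$$\st_Q(f(\tau))=\beta(\tau)\,\st_Q(f'(\tau)).$$

Let $K$ be the set of cusps $c$ for which $\hb_c$ meets $\mathcal D_{Q,M}$. It contains $\Sigma_Q$ and accumulates only at points of $\Sigma_Q$. A point $\xi\in\partial\HH\setminus K$ has a half-plane neighborhood that misses $\mathcal D_{Q,M}$ and all $\hb_c$ with $c\in K$. Any two points of $\HH_0$ in this neighborhood can be joined in $\HH_0\setminus\mathcal D_{Q,M}$, by following the geodesic between them and detouring along the boundaries of the horoballs that it meets. So $\beta$ has locally constant boundary values on $\partial\HH\setminus K$.

On the axis $kA$, the maps $f$ and $b^kf'$ are both equivariant for $\phi(kgk^{-1})$. Join them by an equivariant homotopy $f_s$. By periodicity, $\|f_s(\tau)\|_\tau$ is bounded on $kA$ by some $M'$. The ends of $kA$ are irrational, so points $\tau\in kA$ near either end lie outside $\mathcal D_{Q,M'}$. For these $\tau$, the point $\st_Q(f_s(\tau))$ is defined for all $s$ and does not depend on $s$. Hence $\beta=b^k_Q$ at both ends of $kA$.

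By Lemma \ref{ears}, the boundary values of $\beta$ are constant. So $b^k_Q$ does not depend on $k$, and it is trivial for $k=1$. Since $Q$ was arbitrary, Lemma \ref{finite} gives $\phi=\phi'$. \qed

\subsection{Proof of part (2): The golden exception}\label{sec golden}
The splitting of $\sigma_{\{10\}}$ identifies $\mathcal G$ with $\br\rtimes\Gamma$, where braids are based at $Z_{\{10\}}/\ZZ^2$. Consider the intervals
$$I_1=[\tfrac1{10},\tfrac2{10}],\quad I_2=[\tfrac3{10},\tfrac4{10}],\quad I_3=[\tfrac6{10},\tfrac7{10}],\quad I_4=[\tfrac8{10},\tfrac9{10}].$$
The set $\{z\in T:3z\in I_l\times\{\frac12\}\}$ consists of nine segments, each of which meets the base configuration in its two endpoints. Let $t_l\in\Pi$ be the product of the full twists along these nine segments, and put
$$h=t_1t_2^{-1}t_3^{-1}t_4.$$
All 36 segments are disjoint, so the $t_l$ commute. Translations in $T[3]$ preserve each $t_l$. The element $-1$ exchanges $t_1\leftrightarrow t_4$ and $t_2\leftrightarrow t_3$, while $U$ exchanges $t_1\leftrightarrow t_3$ and $t_2\leftrightarrow t_4$. Hence $h$ commutes with $T[3]\rtimes\langle-1\rangle$, and $UhU^{-1}=h^{-1}$.

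No $I_l$ contains $\frac12$, so the segments are disjoint from their images under $S$. Thus $h$ commutes with $ShS^{-1}$, and the braid $\delta=h\cdot ShS^{-1}$ commutes with $S$. It has infinite order, since it restricts to a full twist on the endpoints of a segment.

The group $\Gamma$ is the amalgam of $T[3]\rtimes\langle S\rangle$ and $T[3]\rtimes\langle R,-1\rangle$ over $T[3]\rtimes\langle-1\rangle$. For $j\in\ZZ$, define a splitting $\phi_j$ to be the inclusion on the first factor and conjugation by $h^j$ on the second. Since $h\in\Pi$, all the $\phi_j$ give the same action on labels. By Lemma \ref{virtual}, the corresponding multisections are virtually homotopic to $\sigma_{\{10\}}$. Every element of finite order in $\Gamma$ is conjugate into a factor, so they are homotopic to $\sigma_{\{10\}}$ over every loop with monodromy of finite order.

From $S=RU^{-1}$ we get $ShS^{-1}=Rh^{-1}R^{-1}$, and so
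$$\phi_j(R)=h^jRh^{-j}=\delta^jR,\qquad\phi_j(R^{-1}SR)=R^{-1}\delta^{-j}S\delta^jR=R^{-1}SR.$$
Therefore $\phi_j$ is the inclusion on $T[3]\rtimes\langle-1,g\rangle$, where
$$g=S^{-1}R^{-1}SR=\begin{pmatrix}1&1\\1&2\end{pmatrix}.$$
This takes care of every loop with golden monodromy.

Finally, suppose that a braid conjugates $\phi_i$ to $\phi_j$. It commutes with $g$, so it fixes the unique fixed point of $g$ in $\ct$ (Lemma \ref{unique}), and is therefore trivial. Then $\delta^i=\delta^j$, so $i=j$. The multisections are thus pairwise non-homotopic. \qed

\end{document}
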